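# Central Cayley graphs of simple groups without the classification of factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Guo, Ryabov and Vasil'ev proved that a central Cayley digraph of a finite simple group $G$ has at most two inequivalent Cayley representations over $G$, and only one if it is undirected. The known proofs quote the Liebeck–Praeger–Saxl classification of regular subgroups of primitive groups. We replace that classification by a direct argument, whose main step uses the Frattini subgroup of a Sylow subgroup.

## 1. Introduction

All groups are finite. For $X\subseteq G\setminus\{1\}$, the digraph $\mathrm{Cay}(G,X)$ has vertex set $G$ and arcs $(g,xg)$ with $x\in X$. It is *central* if $X$ is closed under conjugation. Let $L,R\le\mathrm{Sym}(G)$ be the groups of left and right translations. Put $M=LR$ and $n=|G|$. The group $M$ preserves every central Cayley digraph.

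We prove the main theorem of [GGRV] (Theorem 1 there), together with its stronger form (Theorem 3.1 there).

**Theorem A.** *Let $\Gamma=\mathrm{Cay}(G,X)$ be a central Cayley digraph of a simple group $G$.*

1. *Either $\mathrm{Aut}\,\Gamma=\mathrm{Sym}(G)$, or $L$ and $R$ are the only regular subgroups of $\mathrm{Aut}\,\Gamma$ isomorphic to $G$.*
2. *If $\mathrm{Cay}(G,Y)\cong\Gamma$, with $Y$ arbitrary, then some automorphism of $G$ maps $Y$ to $X$ or to $X^{-1}$.*

*Thus $\Gamma$ has at most two inequivalent Cayley representations over $G$, and exactly one if it is undirected.*

Most of the difficulty lies in the following statement.

**Theorem B.** *If $G$ is nonabelian simple and $M\le K\le\mathrm{Sym}(G)$, then $M\trianglelefteq K$ or $\mathrm{Alt}(G)\le K$.*

**Previous proofs.** In [GGRV], the required case of Theorem B is taken from Ponomarenko and Vasil'ev [PV, Lemma 3.2]. They derive it from the classification of primitive groups with a regular almost simple subgroup [LPS10, Theorem 1.4]. That memoir rests on another, which classifies the maximal factorizations of almost simple groups [LPS90]. The proof in [GGRV] then uses a bound on $|\mathrm{Out}(G)|$ and a lemma of Fried, Guralnick and Saxl on involutions.

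The simplest route I know is in the recent paper of Cao, Lv and Xia [CLX, Lemmas 2.4 and 2.6]. They shorten the last step by quoting Rowley's theorem on fixed-point-free automorphisms [Ro]. They still obtain Theorem B from [LPS10].

**What is new.** The statements are known. The contribution is a short, direct proof of Theorem B. It uses no classification of factorizations or regular subgroups, and nothing about non-parabolic maximal subgroups of groups of Lie type. The text is longer than the deduction in [GGRV], because it includes the step for which the two memoirs were needed.

The main case is a simple overgroup of $M$ of Lie type in a characteristic $p$ dividing $n$. There a Sylow $p$-subgroup of $L$ has the same orbits as the unipotent radical of a parabolic subgroup. Because it commutes with $R$, it lies in a Frattini subgroup modulo a smaller unipotent radical. The smaller radical then has the same orbits too, and this is impossible.

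We also prove the needed case of Rowley's theorem. The separate algorithmic theorem of [GGRV] on almost simple groups is not considered.

**Tools.** From the classification of finite simple groups we use the list of groups, their orders, the solvability of their outer automorphism groups, and the smallest indices of maximal subgroups of the sporadic groups [At]. Some use of the classification is to be expected: Theorem A implies that a nonabelian simple group with a suitable central Cayley graph has no fixed-point-free automorphism, and I know no classification-free proof of that. We also use classical theorems of Bertrand, Burnside, Jordan and Zsigmondy, and standard facts on groups of Lie type, stated where needed.

We count ${}^2F_4(2)'$ as sporadic. We regard $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$, $U_3(3)$ and $L_2(8)$.

For a simple group $S$ of Lie type over $\mathbb F_q$, let $e$ be the largest index of a cyclotomic factor in its order formula:

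| Type | $e$ | Type | $e$ |
|---|---|---|---|
| $A_l$ | $l+1$ | ${}^2B_2$ | 4 |
| ${}^2A_l$, $l$ even | $2l+2$ | $G_2$, ${}^2G_2$ | 6 |
| ${}^2A_l$, $l$ odd | $2l$ | ${}^3D_4$, $F_4$, ${}^2F_4$, $E_6$ | 12 |
| $B_l$, $C_l$, ${}^2D_l$ | $2l$ | ${}^2E_6$, $E_7$ | 18 |
| $D_l$ | $2l-2$ | $E_8$ | 30 |

This factor occurs exactly once, and occurs for no proper Levi subgroup. Zsigmondy's theorem and the standard description of Sylow subgroups [GLS, §4.10] give the following.

**(Z)** *Unless $(q,e)=(2,6)$, or $S=L_2(q)$ with $q$ a Mersenne prime, there is a prime $r$ modulo which $q$ has order $e$. It divides $|S|$ but not the order of any proper parabolic subgroup, and the Sylow $r$-subgroups of $S$ are cyclic.*

In the exceptions to (Z), and in the alternating and sporadic groups, the largest prime divisor of the order divides it only once. This gives the well-known fact that *every simple group has a nontrivial cyclic Sylow subgroup*.

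## 2. Theorem B implies Theorem A

**Part 1.** Let $K=\mathrm{Aut}\,\Gamma$. If $K$ is 2-transitive, then $\Gamma$ is complete or empty and $K=\mathrm{Sym}(G)$. Assume that $K$ is not 2-transitive. If $n$ is prime, Burnside's theorem on groups of prime degree says that $R$ is the unique subgroup of $K$ of order $n$.

So let $G$ be nonabelian. By Theorem B, $M=L\times R$ is normal in $K$. Its centralizer is $L\cap R=1$, so $K/M$ embeds in the solvable group $\mathrm{Out}(G)\wr C_2$. Hence a regular subgroup $H\cong G$ of $K$ lies in $M$.

Suppose that $H\ne L,R$. As in [GGRV] and [CLX], both projections of $H$ are then isomorphisms, so
$$H=\{\,x\mapsto g^{-1}x\,\tau(g)\ :\ g\in G\,\}$$
for some $\tau\in\mathrm{Aut}(G)$. Regularity says that, for each $x$, the automorphism $\varphi\colon g\mapsto x\tau(g)x^{-1}$ fixes only $1$. This contradicts [Ro]. Here is a direct argument, for which I claim no novelty.

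Let $C\neq1$ be a cyclic Sylow subgroup of $G$, and choose $x$ so that $\varphi(C)=C$. The map $y\mapsto y^{-1}\varphi(y)$ from $N_G(C)$ to itself is injective, hence surjective. Its values centralize $C$, because $\mathrm{Aut}(C)$ is abelian. So $N_G(C)=C_G(C)$, and Burnside's normal complement theorem contradicts the simplicity of $G$.

**Part 2.** If $\Gamma$ is complete or empty, then $Y=X$. Otherwise take an isomorphism $f\colon\mathrm{Cay}(G,Y)\to\Gamma$. Composing with a translation, we may assume that $f(1)=1$, so $f(Y)=X$.

By Part 1, $f$ transports $R$ to $R$ or to $L$. So for some function $\beta$, either $f(yg)=f(y)\beta(g)$ for all $y,g$, or $f(yg)=\beta(g)f(y)$ for all $y,g$. Taking $y=1$ gives $\beta=f$. Therefore $f$ or $g\mapsto f(g)^{-1}$ is the required automorphism. ∎

## 3. Reduction to a simple overgroup

From now on $G$ is nonabelian simple. Thus $n$ is even and has at least three prime divisors.

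A block of $M$ containing $1$ is a normal subgroup of $G$, so $M$ is primitive. Consequently, *every nontrivial subgroup of $\mathrm{Sym}(G)$ normalized by $M$ is transitive*.

**Lemma 1.** *If $M\le K\le \mathrm{Sym}(G)$, then $M\trianglelefteq K$ or $M$ lies in a simple subgroup of $K$.*

*Proof.* We use a fragment of the usual O'Nan–Scott argument. A minimal normal subgroup $A$ of $K$ is transitive. Since $n$ is not a prime power, $A=T_1\times\dots\times T_m$ with isomorphic nonabelian simple factors. A point stabilizer $K_\omega$ permutes the factors transitively, since $K=AK_\omega$.

We claim that $n\nmid m!$. Recall that the exponent of a prime $r$ in $m!$ is less than $m/(r-1)$.

- If the projections of $A_\omega$ to the factors have common index $d>1$, then $d^m$ divides $n$. Take $r$ dividing $d$.
- Otherwise $A_\omega$ is a product of $k$ full diagonal subgroups. Their supports have equal size, which is at least 2. So $n=|T_1|^{m-k}$ with $m-k\ge m/2$. Take an odd $r$ dividing $|T_1|$.

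By the claim, the simple groups $L$ and $R$ act trivially on the set of factors. So $M$ normalizes $T=T_1$, and $T$ is transitive. Let $C$ be the centralizer of $T$ in $\mathrm{Sym}(G)$. Since $M$ is perfect and $\mathrm{Out}(T)$ is solvable, $M\le T\times C$.

If $C=1$, we are done. Otherwise $C$ is transitive. Commuting transitive groups are regular, so $M=T\times C$ by orders. Then $A=T$ or $A=M$, and in both cases $K$ normalizes $M$. ∎

For Theorem B it remains to show that **a simple group $S$ with $M\le S\le\mathrm{Sym}(G)$ is $\mathrm{Alt}(G)$.** Since $M$ is primitive and $M_\omega\cong G$, we have

$$S_\omega\text{ is maximal and nonsolvable},\qquad |S:S_\omega|=n,\qquad n\text{ divides }|S_\omega|. \tag{1}$$

In particular, $n^2$ divides $|S|$, and every prime divisor of $|S|$ divides $|S_\omega|$.

## 4. The cases settled by orders

**Alternating groups.** Let $S\cong A_m$. Some prime $\ge5$ divides $n$, and $n^2\mid m!$, so $m\ge10$. By Bertrand's postulate there is a prime $r$ with $m/2<r\le m-3$. By (1), $S_\omega$ contains an $r$-cycle.

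If $S_\omega$ were transitive on the $m$ letters, it would be primitive, since $r>m/2$. It would then equal $A_m$ by Jordan's theorem. So $S_\omega$ is the stabilizer of a $k$-set with $0<k<m$, and $n=\binom mk$.

Now $L$ and $R$ are transitive on $k$-sets, hence on letters. They commute, so they are regular on letters. Thus $m=n$ and $S=\mathrm{Alt}(G)$.

**Sporadic groups.** Let $s$ be the largest integer whose square divides $|S|$. Then $n\mid s$. We read the following from [At].

- For the five Mathieu groups, $J_1$ and $J_3$, the number $s$ has at most two prime divisors.
- For $J_4$, $Ru$, $O'N$, $HN$, $Ly$, $Th$, the Monster and ${}^2F_4(2)'$, every proper subgroup has index greater than $s$.
- For the remaining groups, the table lists all indices at most $s$ of maximal subgroups. None divides $s$.

| $S$ | $s$ | Indices |
|---|---|---|
| $J_2$ | $2^3\cdot3\cdot5$ | 100 |
| $HS$ | $2^4\cdot3\cdot5$ | 100, 176 |
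| $McL$ | $2^3\cdot3^3\cdot5$ | 275 |
| $He$ | $2^5\cdot3\cdot5\cdot7$ | 2058 |
| $Suz$ | $2^6\cdot3^3\cdot5$ | 1782 |
| $Co_3$ | $2^5\cdot3^3\cdot5$ | 276 |
| $Co_2$ | $2^9\cdot3^3\cdot5$ | 2300, 46575, 47104, 56925 |
| $Co_1$ | $2^{10}\cdot3^4\cdot5^2\cdot7$ | 98280, 1545600, 8292375, 8386560 |
| $Fi_{22}$ | $2^8\cdot3^4\cdot5$ | 3510, 14080, 61776 |
| $Fi_{23}$ | $2^9\cdot3^6\cdot5$ | 31671, 137632 |
| $Fi_{24}'$ | $2^{10}\cdot3^8\cdot5\cdot7$ | 306936 |
| $B$ | $2^{20}\cdot3^6\cdot5^3\cdot7$ | 13571955000 |

So $S$ is not sporadic.

**Lie type in characteristic $p\nmid n$.** Here $S_\omega$ is a proper subgroup containing a Sylow $p$-subgroup. By Tits' lemma [Se, (1.6)], every such subgroup lies in a proper parabolic subgroup. Since $S_\omega$ is nonsolvable, $S\ne L_2(q)$. Since $n$ is even, $q$ is odd. So (Z) gives a prime dividing $|S|$ but not $|S_\omega|$, contrary to (1).

## 5. Lie type in characteristic $p$ dividing $n$

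Fix a Sylow $p$-subgroup $Q$ of $S$. The relative Dynkin diagram of $S$ is a tree with at most one multiple bond. For a set $J$ of its nodes, let $P_J\ge Q$ be the standard parabolic subgroup, and put $N_J=O_p(P_J)$. Then $Q=N_J\rtimes Q_J$, where $Q_J$ is the intersection of $Q$ with the standard Levi subgroup. For a single node $a$, the group $Q_a$ is the simple root subgroup. See [GLS, Chapter 2].

The following lemma is proved in Section 6. Here $\Phi$ denotes the Frattini subgroup.

**Lemma 2.** *Let $R\le S$ be a nonabelian simple group of order divisible by $p$. Suppose that $P=P_J$ is minimal among the parabolic subgroups containing $R$. Let $a_0\notin J$ be a node adjacent to $J$, and put $N=N_J$ and $N^*=N_{J\cup\{a_0\}}$. Then*
$$C_N(R)\le\Phi(Q^g)\,N^*\quad\text{for some }g\in P.$$

*End of the proof of Theorem B.* Let $U\ne1$ be a Sylow $p$-subgroup of $L$. By the Borel–Tits theorem [GLS, Theorem 3.1.3], $N_S(U)$ lies in a proper parabolic subgroup whose unipotent radical contains $U$. This parabolic subgroup contains $R$. Inside it, choose a parabolic subgroup $P$ minimal subject to containing $R$. Shrinking a parabolic subgroup enlarges its radical, so $U\le N:=O_p(P)$. We may choose $Q$ so that $P=P_J$.

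Let $\mathcal B$ be the set of orbits of $N$ on $G$. Since $P\ge R$ is transitive, these orbits have a common length, which is a power of $p$ dividing $n$. The orbits of $U$ already have the largest such length. Hence $\mathcal B$ is also the set of orbits of $U$. The number $|\mathcal B|=n/|U|$ is prime to $p$ and greater than $1$.

*Step 1. If $a_0\notin J$ is adjacent to $J$, then $P^*=P_{J\cup\{a_0\}}$ preserves $\mathcal B$.*

Take $N^*$ and $\widetilde Q=Q^g$ as in Lemma 2. The $p$-group $\widetilde Q\le P$ fixes some $b\in\mathcal B$. Let $\omega\in b$. Since $U\le C_N(R)$ is transitive on $b$,
$$\widetilde Q=U\widetilde Q_\omega=\Phi(\widetilde Q)\,N^*\widetilde Q_\omega .$$
Hence $\widetilde Q=N^*\widetilde Q_\omega$, so $b$ is an orbit of $N^*$. As $N^*$ is normalized by the transitive group $P$, its set of orbits is $\mathcal B$. Since $N^*\trianglelefteq P^*$, Step 1 follows.

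*Step 2. The group $R$ acts trivially on $\mathcal B$.*

Let $a\in J$. Take a shortest path $a_0,a_1,\dots,a_k=a$ from a node outside $J$, and let $P^*$ be as in Step 1. Applying in turn the reflections in $a_{k-1},\dots,a_0$ takes the simple root $a$ to a positive root involving $a_0$. So $Q_a$ is conjugate in $P^*$ to a subgroup of $N$. By Step 1, $Q_a$ acts trivially on $\mathcal B$.

The kernel of $P$ on $\mathcal B$ therefore contains $N$ and all $P$-conjugates of the groups $Q_a$ with $a\in J$. So it contains $Q$, and hence every $p$-element of $P$. The simple group $R$ is generated by its $p$-elements, which proves Step 2.

But $R$ is transitive and $|\mathcal B|>1$. This contradiction proves Theorem B. ∎

## 6. Proof of Lemma 2

### Root coordinates

Realize $S$ in a simple algebraic group with a Steinberg endomorphism. In this section "root" means a root of the algebraic group. The nodes are the orbits of the endomorphism on simple roots. For untwisted groups, a node is just a simple root.

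Write $x\in Q$ as $\prod_{\beta>0}x_\beta(t_\beta(x))$, in a fixed order. Then $x\in N_J$ if and only if $t_\beta(x)=0$ for every $\beta$ in the span of $J$. For simple roots $\delta$, the maps $t_\delta$ are homomorphisms, and those belonging to one node vanish simultaneously. Let $\operatorname{supp}x$ be the set of nodes at which they do not vanish on $x$.

We use Howlett's description of the derived subgroup $Q'$ [Ho, Lemma 7]. It expresses the standard fact that $Q$ is generated by the groups $Q_a$, apart from the listed exceptions.

**(H)** *Let $S$ have rank at least 2 and not be $\mathrm{Sp}_{2l}(2)$, $F_4(2)$ or $G_2(3)$. If $x\in Q$ and $\operatorname{supp}x=\varnothing$, then $x\in Q'$.*

For the first two exceptions there is a substitute.

**(H′)** *Let $S=\mathrm{Sp}_{2l}(2)$ or $F_4(2)$, and let $D$ consist of the two ends of the double bond. If $x\in N_D$ and $\operatorname{supp}x=\varnothing$, then $x\in Q'$.*

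To prove (H′), we check that $Q_D$ and the groups $Q_a$ with $a\notin D$ generate $Q$.

In type $C_l$, they contain the root elements for $\varepsilon_i-\varepsilon_{i+1}$ and $\varepsilon_{l-1}+\varepsilon_l$. Commutators of these give all positive short roots. The commutator for $2\varepsilon_l$ and $\varepsilon_i-\varepsilon_l$ then gives $2\varepsilon_i$. In type $F_4$, the long roots and the short roots each form a system of type $D_4$. The simple roots of both systems lie in the standard $B_3$ or $C_3$ subsystems, which are covered by the previous case.

Now $Q$ is generated by these subgroups and projects onto their direct product. So the projection induces an isomorphism of abelianizations, and its kernel lies in $Q'$. This is (H′).

### The argument

We may replace $R$ by any $P$-conjugate. Put $C=C_N(R)$. We shall arrange that $C\le Q'N^*$, which suffices because $Q'\le\Phi(Q)$.

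For a component $J_1$ of $J$, the normal closure $E$ of $N_{J_1}$ in $P$ lies in $P_{J\setminus J_1}$. By minimality $R\not\le E$, so
$$R\cap E=1. \tag{2}$$
In particular, the Levi factor of type $J_1$ is nonsolvable. So $S\neq G_2(3)$. If $S=\mathrm{Sp}_{2l}(2)$ or $F_4(2)$, then every component of $J$ has at least two nodes.

Fix a component $J_0$ of $J$ adjacent to $a_0$.

*Step 1. Positioning an element of $R$.*

Let $u\in R$ have order $p$, and put $\mathcal U=u^P\cap Q$. Suppose that $A\subseteq J$ and $\mathcal U\subseteq N_a$ for every $a\in A$. Then each $P_a$ with $a\in A$ normalizes $\mathcal U=u^P\cap N_a$. So $\langle\mathcal U\rangle$ is a normal $p$-subgroup of $P_A$, and $\mathcal U\subseteq N_A$.

By (2), there is therefore a node $a\in J_0$ with $\mathcal U\not\subseteq N_a$. Choose one nearest to $a_0$. Let $a_0,a_1,\dots,a_m=a$ be the path to it, and put $A=\{a_1,\dots,a_{m-1}\}$. Then $\mathcal U\subseteq N_A$, and after conjugating $R$ we have
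$$u\in N_A\setminus N_{a_m}.$$

If $m\ge2$, the last bond of the path is multiple. Otherwise $u$ would project to a transvection in the Levi factor of type $A_2$ on $\{a_{m-1},a_m\}$. All transvections in that factor are conjugate, so some element of $\mathcal U$ would lie outside $N_{a_{m-1}}$.

Hence, if $m\geq2$, the other bonds of the path are simple. The nodes $a_0,\dots,a_{m-1}$ then give a Levi factor of type $\mathrm{SL}_{m+1}(F)$ for a finite field $F$. Their simple roots form disjoint chains of type $A_m$.

*Step 2. After a further conjugation, $a_0\notin\operatorname{supp}x$ for all $x\in C$.*

Define the *level* of a root to be the sum of its coefficients at the simple roots in $a_m$. Among the roots $\beta$ in the span of $a_1,\dots,a_m$ with $t_\beta(u)\ne0$, choose one of least level $\ell$. Such roots exist and $\ell\ge1$, because $u\in N_A\setminus N_{a_m}$.

Let $a_j$ be the first node of the path involved in $\beta$. Choose a chain of simple roots $\delta_i\in a_i$, for $0\le i<m$, such that $\delta_{j-1}$ is adjacent to a simple root involved in $\beta$. Put
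$$\gamma_i=\delta_0+\dots+\delta_i,\qquad \gamma=\gamma_{j-1}.$$
Then $(\gamma,\beta)<0$, so $\gamma+\beta$ is a root. Also $\gamma-\beta$ is not a root, since it has coefficients of both signs. So the structure constant for $\beta$ and $\gamma$ is $\pm1$.

Work modulo the root groups whose roots have total coefficient at least 2 outside $J$. There $N$ becomes abelian, and $u$ acts linearly through its Levi component. For $x\in N$, the Chevalley commutator formula expresses $t_{\gamma+\beta}(x^u)-t_{\gamma+\beta}(x)$ as a sum of multiples of $t_{\gamma'}(x)$. The sum runs over decompositions
$$\gamma+\beta=\gamma'+\beta_1+\dots+\beta_k\qquad(k\ge1)$$
into positive roots, where each $\beta_s$ lies in the span of $J$ and $t_{\beta_s}(u)\ne0$.

Each $\beta_s$ must lie in the span of $a_1,\dots,a_m$, so it has level at least $\ell$. The left side has level $\ell$. Thus $k=1$ and $\gamma'$ has level $0$, so $\gamma'$ is one of the $\gamma_i$. Since $u$ centralizes $C$, we obtain
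$$\sum_{i=0}^{m-1}c_i\,t_{\gamma_i}(x)=0\qquad\text{for all }x\in C, \tag{3}$$
where the $c_i$ do not depend on $x$, and $c_{j-1}=\pm t_\beta(u)\ne0$.

If $m=1$, then (3) says that $t_{\delta_0}$ vanishes on $C$. If $m\ge2$, the vector $(t_{\gamma_i}(x))_i\in F^m$ is the off-diagonal part of the first row of the projection of $x$ to $\mathrm{SL}_{m+1}(F)$. By (3), these vectors do not span $F^m$. The Levi factor of type $\mathrm{SL}_m(F)$ on $A$ lies in $P$ and is transitive on the hyperplanes of $F^m$. So after conjugating, $t_{\delta_0}$ again vanishes on $C$.

*Step 3. Conclusion.*

For $x\in C$, the set $\operatorname{supp}x$ is now disjoint from $J\cup\{a_0\}$. Multiplying $x$ by suitable elements of the groups $Q_a\le N^*$, for $a\in\operatorname{supp}x$, makes its support empty. So $x\in Q'N^*$ whenever (H) applies.

It remains to treat $S=\mathrm{Sp}_{2l}(2)$ and $F_4(2)$. The same argument works with (H′), provided that the projection $x_D\in Q_D$ of $x$ lies in $N^*$: first multiply by $x_D^{-1}$. This proviso holds if $D\subseteq J$, since then $x_D=1$. It also holds if $D\not\subseteq J\cup\{a_0\}$, by the condition on $\operatorname{supp}x$.

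In the remaining case, the double bond joins $a_0$ to $J$. Since no component of $J$ is a single node, $J_0$ is the only component adjacent to $a_0$. The Levi factor on $J_0\cup\{a_0\}$ is $\mathrm{Sp}_{2d}(2)$ with $d\ge3$. The group $N/N^*$ is the space of symmetric bilinear forms on $V=\mathbb F_2^d$, on which $P$ acts through $\mathrm{GL}(V)$. The map $x\mapsto x_D$ is restriction of forms to a fixed 2-dimensional subspace. As $\mathrm{GL}(V)$ is transitive on such subspaces, it suffices to find one on which every $R$-invariant symmetric form vanishes.

By the minimality of $P$, the group $R$ is irreducible on $V$. For an invariant symmetric form $B$, the map $v\mapsto B(v,v)$ is an invariant linear functional, so it is zero. The invariant forms lie in $\mathrm{Hom}_R(V,V^*)$, whose dimension is at most that of the field $\mathrm{End}_R(V)$. This is at most $d/2$, because $R$ is nonabelian.

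Fix $v\ne0$. The vectors orthogonal to $v$ under all these forms make up a subspace of dimension at least $d/2>1$. Choose $w\notin\langle v\rangle$ in it. Then all the forms vanish on $\langle v,w\rangle$, as required. ∎

This completes the proofs of Theorems A and B.

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985. For updated lists of maximal subgroups, see the online Atlas and R. A. Wilson, *Maximal subgroups of sporadic groups*, arXiv:1701.02095.

[CLX] M. Cao, B. Lv, B. Xia, *Automorphism groups of Cayley graphs on almost simple groups with normal connection sets*, arXiv:2609.21679 (2026).

[GGRV] J. Guo, W. Guo, G. Ryabov, A. V. Vasil'ev, *On Cayley representations of central Cayley graphs over almost simple groups*, J. Algebraic Combin. 57 (2023).

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

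[Ho] R. B. Howlett, *On the degrees of Steinberg characters of Chevalley groups*, Math. Z. 135 (1974), 125–135.

[LPS90] M. W. Liebeck, C. E. Praeger, J. Saxl, *The maximal factorizations of the finite simple groups and their automorphism groups*, Mem. Amer. Math. Soc. 86 (1990), no. 432.

[LPS10] M. W. Liebeck, C. E. Praeger, J. Saxl, *Regular subgroups of primitive permutation groups*, Mem. Amer. Math. Soc. 203 (2010), no. 952.

[PV] I. Ponomarenko, A. Vasil'ev, *Testing isomorphism of central Cayley graphs over almost simple groups in polynomial time*, J. Math. Sci. 234 (2018), 219–236.

[Ro] P. Rowley, *Finite groups admitting a fixed-point-free automorphism group*, J. Algebra 174 (1995), 724–727.

[Se] G. M. Seitz, *Flag-transitive subgroups of Chevalley groups*, Ann. of Math. 97 (1973), 27–56.
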